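\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}

\title{Local parameters, lifts of points and exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Blache's bound for exponential sums over lifted points of a curve over a Galois ring. The lift is chosen by imposing conditions on one local parameter at each point at infinity, and the conductors are then estimated from one identity between Witt vectors. No projective embedding is used, and the term of the original bound that depends on the embedding disappears.
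\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Kumar, Helleseth and Calderbank \cite{khc} extended the Weil--Carlitz--Uchiyama bound to polynomials evaluated on the Teichm\"uller elements of a Galois ring $R=GR(p^l,m)$. Li \cite{li} treated rational functions, and Voloch and Walker \cite{vw1,vw2} treated elliptic curves and certain plane curves. Blache \cite[Theorem 5.1]{bl} then obtained a bound for every smooth projective curve $C\subset\PP^n_R$.

His result is as follows. Let $k$ be the residue field of $R$, $g$ the genus of $C_k$, and $U$ the complement in $C$ of a hyperplane that cuts out $D_0=\sum v_{0i}P_i$ on $C_k$. Let $D=\sum v_iP_i$ be an effective divisor of degree $2g-2+\lceil (2g-1)/p\rceil$. Then $U_k(k)$ can be lifted to a set $\T\subset U(R)$ such that, for every nondegenerate $f=\sum_j p^jf_j$ with $f_j$ of pole order at most $n_{ij}$ at a fixed lift of $P_i$,
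\[
\Bigl|\sum_{\Pi\in\T}\exp\Bigl(\frac{2\pi\sqrt{-1}}{p^l}\Tr f(\Pi)\Bigr)\Bigr|
\le\Bigl(2g-2+\sum_i(A_i+1)\deg P_i\Bigr)p^{m/2}.
\]
Here $A_i$ is the largest of the numbers
\begin{equation}\label{old}
n_{i,l-1},\quad p^{l-1-j}(n_{ij}+1+v_i),\quad p^{l-2-j}(n_{ij}+1+v_{0i}+2v_i)\qquad(0\le j\le l-2).
\end{equation}
We prove this theorem again, and find that the third family in \eqref{old} can be omitted.

\medskip

We keep the point of view of \cite{bl,vw1,vw2}. A lift of points comes from a ring homomorphism $s$ sending functions on $U$ to Witt vectors of functions on $U_k$, and Weil's theorem bounds the sum in terms of the conductor of $s(f)$. The work lies in choosing $s$ and estimating this conductor. In \cite{bl}, which contains the only proof of the general case known to us, $s$ is built on the affine coordinates. This uses the equations of $C$, the normal and Euler sequences, and Taylor expansions in several variables. The resulting expressions are then substituted into the powers of a local parameter and expanded again.

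Two observations replace these calculations. First, it is enough to control $s(t)$ for one local parameter $t$ at each point at infinity. The polar parts of the components of $s(t)$ can be corrected one after the other by Riemann--Roch, without knowing what they are. Second, since $t$ is an \'etale coordinate, the image of the whole local ring lies in an explicit ring of Witt vectors as soon as $s(t)$ does. In that ring the conductors can be read off from the identity $Vx\cdot Vy=pV(xy)$.

Correcting a lift by a derivation is standard deformation theory (see \cite{di} for lifts of Frobenius). The vanishing of $H^1$ that we use, which explains the degree of $D$, already occurs in the proof of \cite[Lemma 2.2]{bl}. As in that paper, we take Weil's theorem and the classical bound for Artin--Schreier--Witt conductors as known. We use no result proved in \cite{bl}.

\medskip

Section 1 defines the summation sets, and Section 2 constructs the lift. Section 3 states the two classical results. Section 4 estimates the conductors. Section 5 contains the main theorem (Theorem \ref{main}) and two complements, one of which recovers Blache's bound for the degrees of the coordinate functions.

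\bigskip
\centerline{\sc Notations}
\medskip

Let $A$ be a ring of characteristic $p$. We write $a=(a_0,\dots,a_{l-1})$ for an element of $W_l(A)$, and $[b]=(b,0,\dots,0)$. The Frobenius $F$ and the Verschiebung $V$ of $W_l(A)$ satisfy
\[
FV=VF=p,\qquad x\cdot Vy=V(Fx\cdot y),\qquad [b]\,a=(ba_0,b^pa_1,\dots,b^{p^{l-1}}a_{l-1}).
\]
In particular $Vx\cdot Vy=pV(xy)$, so that
\begin{equation}\label{power}
\bigl(VW_l(A)\bigr)^e\subset p^{e-1}VW_l(A)\subset V^eW_l(A)\qquad(e\ge1).
\end{equation}
Thus the ideal $VW_l(A)$ is nilpotent, and $a$ is a unit whenever $a_0$ is.

Let $q=p^m$, $k=\F_q$ and $R=W_l(k)$. Let $\Tr:R\to\Z/p^l\Z$ be the trace, and put $\psi(x)=\exp(2\pi\sqrt{-1}\,x/p^l)$ for $x\in\Z/p^l\Z$. A bar denotes reduction modulo $p$.

Let $C$ be a smooth projective curve over $R$ whose reduction $X=C_k$ is geometrically connected, of genus $g$ and with function field $K$. Fix distinct closed points $P_1,\dots,P_r$, with $r\ge1$. Their complement in $C$ is an affine scheme $U=\Spec B$, and $U_k=\Spec B_0$ with $B_0=B/pB$. The local ring of $C$ at its generic point is $K_C=B_{(p)}$. It contains $B$ and all the rings $\OO_{C,P_i}$.

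For each $i$ we fix a \emph{local parameter} $t_i\in\OO_{C,P_i}$, by which we mean any element whose reduction $z_i$ is a uniformizer of $X$ at $P_i$. Finally, we fix a divisor $D=\sum_{i=1}^r v_iP_i$ on $X$ with
\begin{equation}\label{D}
v_i\ge-1\quad(1\le i\le r),\qquad \deg D\ge 2g-2+\Bigl\lceil\frac{2g-1}{p}\Bigr\rceil .
\end{equation}

\section{Lifts and Teichm\"uller subsets}

\begin{definition}
For $1\le j\le l$, a \emph{lift of length $j$} is a homomorphism of $R$-algebras $s:B\to W_j(B_0)$ such that $s(b)_0=\bar b$ for all $b\in B$.
\end{definition}

If $\bar b\ne0$, then $s(b)$ is a unit of $W_j(K)$. So $s$ extends uniquely to a homomorphism $K_C\to W_j(K)$, which we also call $s$.

Let $s$ be a lift of length $l$. A point $x\in U_k(k)$ is a homomorphism $B_0\to k$. The composite $W_l(x)\circ s:B\to W_l(k)=R$ is a point of $U(R)$ that reduces to $x$. This defines a section of the reduction map $U(R)\to U_k(k)$. Following \cite{bl}, we call its image $\T_s$ the \emph{Teichm\"uller subset} of $s$. By construction, for $f\in B$,
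\begin{equation}\label{rewrite}
\sum_{\Pi\in\T_s}\psi\bigl(\Tr f(\Pi)\bigr)=\sum_{x\in U_k(k)}\psi\bigl(\Tr s(f)(x)\bigr).
\end{equation}

\section{The images of the local parameters}

\begin{proposition}\label{lift}
There is a lift $s$ of length $l$ such that
\begin{equation}\label{good}
\ord_{P_i}\bigl(s(t_i)_j\bigr)\ge-p^jv_i\qquad(1\le i\le r,\ 1\le j\le l-1).
\end{equation}
\end{proposition}

\begin{proof}
Reduction modulo $p$ is a lift of length $1$. Suppose that $1\le j<l$ and that we have a lift of length $j$ satisfying \eqref{good} in the components $1,\dots,j-1$. In $W_{j+1}(K)$ we have
\begin{equation}\label{last}
a\cdot V^j[b]=V^j[a_0^{p^j}b],\qquad a+V^j[b]=(a_0,\dots,a_{j-1},a_j+b).
\end{equation}
So the kernel of $W_{j+1}(B_0)\to W_j(B_0)$ has square zero. As $B$ is smooth over $R$, our lift is the truncation of a lift $s'$ of length $j+1$. It remains to correct the last components $\alpha_i=s'(t_i)_j\in K$.

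Let $T_X$ be the tangent sheaf of $X$, and $\partial_i$ its generator at $P_i$ dual to $dz_i$. By \eqref{D}, the line bundle $\LL=T_X^{\otimes p^j}(p^jD)$ has degree
\[
p^j(\deg D-2g+2)\ge p^j\Bigl\lceil\frac{2g-1}{p}\Bigr\rceil\ge 2g-1 .
\]
Hence $H^1(X,\LL)=0$, and a section of $\LL$ over $U_k$ can be found with any prescribed polar parts at the $P_i$. Choose $\xi\in\Gamma(U_k,\LL)$ with $\xi+\alpha_i\partial_i^{\otimes p^j}\in\LL_{P_i}$ for all $i$, and define $\theta:K\to K$ by $\theta(b)=\langle\xi,(db)^{\otimes p^j}\rangle$. The choice of $\xi$ means that
\[
\ord_{P_i}\bigl(\alpha_i+\theta(z_i)\bigr)\ge-p^jv_i .
\]

The map $\theta$ is additive, vanishes on $k$, sends $B_0$ into $B_0$, and satisfies $\theta(ab)=a^{p^j}\theta(b)+b^{p^j}\theta(a)$. By \eqref{last}, the map $b\mapsto s'(b)+V^j[\theta(\bar b)]$ is therefore a lift of length $j+1$ with the same truncation as $s'$. Its value at $t_i$ has last component $\alpha_i+\theta(z_i)$, which completes the induction.
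\end{proof}

\section{Character sums}

Let $K^{\rm sep}$ be a separable closure of $K$. For $a\in W_l(K)$, choose $y\in W_l(K^{\rm sep})$ with $Fy-y=a$. Artin--Schreier--Witt theory \cite{wi} attaches to $a$ the character $\chi_a:\gamma\mapsto\psi(\gamma y-y)$ of $\Gal(K^{\rm sep}/K)$. One has $\chi_{a+b}=\chi_a\chi_b$ and $\chi_{Fa}=\chi_a$. If $a\in W_l(B_0)$, then $\chi_a$ is unramified on $U_k$, and its value on the Frobenius element at $x\in U_k(k)$ is $\psi(\Tr a(x))$.

Write $\cond_P(a)$ for the exponent of the conductor of $\chi_a$ at a closed point $P$. Then $\cond_P(a+b)\le\max(\cond_P(a),\cond_P(b))$. The two results we quote are the following.

\medskip\noindent
{\bf (S)} (Schmid \cite{sch}; see also \cite{br,th}.) \emph{Let $A\ge0$ be an integer. If $p^{l-1-j}\ord_P(a_j)\ge-A$ for all $j$, then $\cond_P(a)\le A+1$.}

\medskip\noindent
{\bf (W)} (Weil \cite{we}; see also \cite[Chapter 9]{ro}.) \emph{Let $\chi$ be a continuous character of finite order of $\Gal(K^{\rm sep}/K)$, with conductor $\mathfrak f$, which does not factor through $\Gal(\bar k/k)$. Then its $L$-function is a polynomial of degree $2g-2+\deg\mathfrak f$ whose reciprocal roots have absolute value $\sqrt q$. In particular, the sum of $\chi(\mathrm{Frob}_x)$ over the unramified points $x\in X(k)$ has absolute value at most $(2g-2+\deg\mathfrak f)\sqrt q$.}

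\medskip

Call $a$ \emph{nondegenerate} if $a_0\notin k+\{b^p-b: b\in K\}$.

\begin{lemma}\label{weil}
Let $a\in W_l(B_0)$ be nondegenerate, and let $A_i\ge0$ be integers with $\cond_{P_i}(a)\le A_i+1$. Then
\[
\Bigl|\sum_{x\in U_k(k)}\psi(\Tr a(x))\Bigr|\le\Bigl(2g-2+\sum_{i=1}^r(A_i+1)\deg P_i\Bigr)\sqrt q .
\]
\end{lemma}

\begin{proof}
The character $\chi_a^{p^{l-1}}$ is the Artin--Schreier character of $a_0$. If it factored through $\Gal(\bar k/k)$, it would also be the character of a constant, and $a$ would be degenerate. So (W) applies to $\chi_a$. The sum in (W) differs from ours only by the terms at the rational unramified $P_i$. Each such point contributes nothing to $\mathfrak f$, and its term has absolute value $1\le(A_i+1)\sqrt q$.
\end{proof}

\section{Estimation of conductors}

Let $s$ be a lift of length $l$ satisfying \eqref{good}. We work at one point $P=P_i$ and drop the index $i$. Put $W=W_l(\OO_{X,P})$ and $I=VW$. For $N\in\Z$, the $W$-module $[z]^{-N}W$ consists of the vectors $a\in W_l(K)$ with $\ord_P(a_j)\ge-p^jN$ for all $j$. So \eqref{good} says that
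\begin{equation}\label{u}
s(t)=[z](1+u),\qquad u\in[z]^{-(1+v)}I .
\end{equation}
Since $p^ha=F^hV^ha$ and $V^ha$ have the same character, (S) applied to $V^ha$ gives
\begin{equation}\label{cond}
\cond_P(p^ha)\le p^{l-1-h}N+1\qquad(a\in[z]^{-N}W,\ N\ge0,\ 0\le h\le l-1).
\end{equation}

For an integer $c\ge0$, let
\[
\Lambda_c=W+[z]^{-c}I+[z]^{-2c}I^2+\cdots
\]
be the subring of $W_l(K)$ generated by $W$ and $[z]^{-c}I$.

\begin{lemma}\label{etale}
If $s(t)\in\Lambda_c$, then $s(\OO_{C,P})\subset\Lambda_c$.
\end{lemma}

\begin{proof}
As $k$ is perfect, $dz$ generates $\Omega_{X/k}$ at $P$, so $dt$ generates $\Omega_{C/R}$ there. Hence the homomorphism $R[T]\to\OO_{C,P}$, $T\mapsto t$, is formally \'etale. The map $\Lambda_c\to\OO_{X,P}$, $a\mapsto a_0$, is surjective with nilpotent kernel. Reduction modulo $p$ therefore lifts to a homomorphism of $R$-algebras $s^*:\OO_{C,P}\to\Lambda_c$ with $s^*(t)=s(t)$.

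As maps to $W_l(K)$, the homomorphisms $s$ and $s^*$ agree on $R[T]$ and agree modulo the nilpotent ideal $VW_l(K)$. By the uniqueness of such liftings, $s=s^*$.
\end{proof}

\begin{proposition}\label{local}
Let $n\ge0$ and $f\in t^{-n}\OO_{C,P}$. Then
\[
\cond_P\bigl(p^js(f)\bigr)\le
\begin{cases}
p^{l-1-j}(n+1+v)+1&\text{if }0\le j\le l-2,\\
n+1&\text{if }j=l-1.
\end{cases}
\]
\end{proposition}

\begin{proof}
We have $p^{l-1}s(f)=p^{l-1}[\bar f]$ and $[\bar f]\in[z]^{-n}W$, so the case $j=l-1$ follows from \eqref{cond}.

For the other cases put $c=1+v\ge0$. The element $u$ of \eqref{u} is nilpotent and lies in $\Lambda_c$. So $s(t)\in\Lambda_c$, and $1+u$ is a unit of $\Lambda_c$. By Lemma \ref{etale} and \eqref{power},
\[
s(f)\in[z]^{-n}\Lambda_c\subset\sum_{e\ge1}p^{e-1}[z]^{-(n+ec)}W,
\]
where $[z]^{-n}W$ has been absorbed in the term $e=1$. After multiplication by $p^j$, the terms with $j+e>l$ vanish. By \eqref{cond}, each remaining term has conductor exponent at most $p^{l-j-e}(n+ec)+1$. This gives the result, because
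\[
n+ec\le e(n+c)\le p^{e-1}(n+c).\qedhere
\]
\end{proof}

\section{The bounds}

A function $f\in B$ is \emph{nondegenerate} if $s(f)$ is. This is a condition on $\bar f$ alone.

\begin{theorem}\label{main}
Let $D=\sum v_iP_i$ satisfy \eqref{D}. There is a section of $U(R)\to U_k(k)$ whose image $\T$ has the following property. Let $f=f_0+pf_1+\dots+p^{l-1}f_{l-1}$ be nondegenerate, where $f_j\in B$ and $f_j\in t_i^{-n_{ij}}\OO_{C,P_i}$ for integers $n_{ij}\ge0$. Then
\[
\Bigl|\sum_{\Pi\in\T}\psi\bigl(\Tr f(\Pi)\bigr)\Bigr|\le\Bigl(2g-2+\sum_{i=1}^r(A'_i+1)\deg P_i\Bigr)\sqrt q,
\]
where
\[
A'_i=\max\Bigl(n_{i,l-1},\ \max_{0\le j\le l-2}p^{l-1-j}(n_{ij}+1+v_i)\Bigr).
\]
One may take $\T=\T_s$ for any lift $s$ of length $l$ satisfying \eqref{good}.
\end{theorem}

\begin{proof}
Such a lift exists by Proposition \ref{lift}. Since $s(f)=\sum_jp^js(f_j)$, Proposition \ref{local} gives $\cond_{P_i}(s(f))\le A'_i+1$. Now apply \eqref{rewrite} and Lemma \ref{weil}.
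\end{proof}

To obtain \cite[Theorem 5.1]{bl}, take for the $P_i$ the points on the hyperplane at infinity, and for $t_i$ a local equation of the chosen point $\Pi_i$ above $P_i$. Our condition on $f_j$ then reads $f_j\in\Gamma(C,\OO_C(\sum_in_{ij}(\Pi_i)))$, and $A'_i\le A_i$ by \eqref{old}. The divisor $D$ of \cite{bl} is effective (see Theorem 2.1 there), so it satisfies \eqref{D}.

\begin{remark}
Allowing $v_i=-1$ brings the classical case into the theorem. Take $C=\PP^1_R$, $B=R[x]$, $t=1/x$ and $D=-\infty$, the negative of the point at infinity. The lift $s(x)=[x]$ satisfies \eqref{good}, and $\T_s$ is the set of Teichm\"uller elements of $R$. For nondegenerate $f$ we get the bound $(\max_jp^{l-1-j}\deg f_j-1)\sqrt q$ of \cite{khc}.
\end{remark}

The next bound is given in \cite[Corollaries 5.2 and 5.3]{bl} when $l=2$, and when $p$ is odd and $X$ is a canonical curve or a complete intersection. These restrictions are not needed.

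\begin{corollary}
Suppose that $\deg D=2g-2+\lceil(2g-1)/p\rceil$. Let $f\in B$ be nondegenerate, with $f\in t_i^{-n_i}\OO_{C,P_i}$ and $n_i\ge0$ for all $i$. Then the sum in Theorem \ref{main} has absolute value at most
\[
\Bigl(\sum_{i=1}^r\bigl(p^{l-1}(n_i+1)+1\bigr)\deg P_i+(2g-2)(p^{l-1}+1)+p^{l-1}\Bigl\lceil\frac{2g-1}{p}\Bigr\rceil\Bigr)\sqrt q .
\]
\end{corollary}

\begin{proof}
Take $f_0=f$ and $n_{i0}=n_i$, and take $f_j=0$ and $n_{ij}=0$ for $j\ge1$. Then $A'_i\le p^{l-1}(n_i+1+v_i)$, and $\sum v_i\deg P_i=\deg D$.
\end{proof}

The degrees of the coordinate functions played no part above, but they have been studied for their own sake, notably by Finotti \cite{fi} for hyperelliptic curves. We finish by checking that our lifts satisfy the bound of \cite[Corollary 2.3]{bl}.

\begin{proposition}
Suppose that $D$ is effective, that $C\subset\PP^n_R$, and that $U=C\cap\{X_0\ne0\}$. Let $D_0$ be the divisor cut out on $X$ by $X_0=0$. If $s$ satisfies \eqref{good} and $x$ is one of the affine coordinates on $U$, then $s(x)_j\in L\bigl(p^j(jD+(j+1)D_0)\bigr)$ for $0\le j\le l-1$.
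\end{proposition}

\begin{proof}
We use the notation of Section 4 at a point $P$ of multiplicity $w$ in $D_0$. Write $x=a/b$ with $a,b\in\OO_{C,P}$ and $\ord_P\bar b=w$. By \eqref{u} we have $s(t)\in\Lambda_v$, so $s(a),s(b)\in\Lambda_v$ by Lemma \ref{etale}. Hence $s(b)-[\bar b]\in\sum_{e\ge1}[z]^{-ev}I^e$, and $s(b)[\bar b]^{-1}-1$ is a nilpotent element of $\Lambda_{v+w}$. It follows that $s(x)\in[z]^{-w}\Lambda_{v+w}$.

By \eqref{power}, the terms involving $I^e$ with $e>j$ lie in $V^{j+1}W_l(K)$. So $s(x)_j$ is the $j$-th component of an element of $[z]^{-w-j(v+w)}W$, and its pole at $P$ has order at most $p^j(jv+(j+1)w)$.
\end{proof}

\end{document}
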